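\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb,amsmath,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\mod}[1]{\,(\mathrm{mod}\,#1)}

\begin{document}

\title[Undecidability for covering systems with distinct moduli]{On the undecidability of the existence of a covering system with distinct moduli}
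\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many of Erd\H{o}s's questions on covering systems ask whether the integers can be covered using distinct moduli from a prescribed set. We show that no algorithm answers all such questions, even for very simple sets. For each sufficiently large fixed $y$, it is undecidable whether given residue classes contain the moduli of a covering system with distinct $y$-smooth moduli. Only two primes need to occur to unbounded powers, and this is best possible. The problem remains undecidable when all primes are allowed and an upper bound is prescribed for the sum of the reciprocals of the moduli.
\end{abstract}

\maketitle

\section{Introduction}

Finitely many residue classes form a {\it covering system} if every integer lies in one of them. The system is {\it distinct} if its moduli are different from each other and from $1$.

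Ever since Erd\H os \cite{Erdos} introduced these objects, the central problem about them has been to determine which sets of integers contain the moduli of a distinct covering system. His minimum modulus problem concerns the set of integers $\ge m$. Hough \cite{Hough} showed that the answer is negative for large $m$. The range was extended to $m\ge 616000$ by Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} through their {\it distortion method}, and to $m\ge14000$ by Dai, Li, Li and Yi \cite{DLLY}. Klein, Koukoulopoulos and Lemieux \cite{KKL} went on to bound the $j$-th smallest modulus of a minimal distinct covering system by $\exp(O(j^2/\log(j+1)))$. The Erd\H os--Selfridge problem, which is open, concerns the odd integers. The answer is known to be negative for the integers coprime to $6$ \cite{HN} and for the odd square-free integers \cite{BBMST2}. Other questions of Erd\H os and Selfridge also constrain the sum of the reciprocals of the moduli; see \cite{FFKPY,FK}.

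Several of these results reduce an infinite problem to a finite computation, and it is natural to hope for a procedure that always does so, at least when the set of moduli has a simple arithmetic description. We prove that there is no such procedure. Given $N\in\N$ and $R\subseteq\Z/N\Z$, let us call a distinct covering system an {\it $(N,R)$-covering} if each of its moduli lies in a class belonging to $R$. Thus the Erd\H os--Selfridge problem asks for a $(2,\{1\})$-covering. As usual, an integer is {\it $y$-smooth} if it has no prime factor $>y$.

\begin{thm}\label{thm1}
Fix a sufficiently large integer $y$. There is no algorithm that, given $N$ and $R$, decides whether there exists an $(N,R)$-covering with $y$-smooth moduli.
\end{thm}

Our second result places no restriction on the size of the prime factors.

\begin{thm}\label{thm2}
There is no algorithm that, given $N$, $R$ and a rational number $\theta$, decides whether there exists an $(N,R)$-covering whose moduli have reciprocal sum $<\theta$.
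\end{thm}

We note two consequences, valid in both settings. First, the least number of classes in a covering of the required kind, when there is one, is not bounded by any computable function of the data. Indeed, such a bound and the theorem of \cite{KKL} would reduce the problem to a finite search. Second, if ZFC is consistent, then there are instances that have no covering but for which ZFC cannot prove this. Otherwise, we could search simultaneously for a covering and for a proof that none exists.

The proofs encode a computation in a tiling of a quadrant, an idea that goes back to Wang \cite{Wang}. The tile at $(a,b)$ is represented by moduli of the form $m5^a7^b$. The difficulty is that we prescribe only the moduli and have no control over the residues. We overcome it by making the moduli exactly sufficient, in measure, for an infinite covering that follows the computation, and by proving that every departure from the computation is wasteful. When the computation halts, a few moduli become free, and we use them to close up the infinite covering, much as in the ``arrow'' constructions of Nielsen \cite{Nielsen}. For Theorem \ref{thm2} we must also show that large primes are of no help. This is done by a relative form of the distortion method.

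\begin{rems*}
(a) The closest earlier result that we know of is due to Stockmeyer and Meyer \cite{SM}: it is coNP-complete to decide whether a given finite list of residue classes covers $\Z$. Our theorems are analogous to Conway's theorem on generalized Collatz problems \cite{Conway}, and to the theorems of Berger \cite{Berger} and of Greenfeld and Tao \cite{GT} on tilings.

(b) We do not settle the Erd\H os--Selfridge problem, and our theorems say nothing about that particular instance. Nor do we know whether the existence of an $(N,R)$-covering is undecidable when neither smoothness nor a bound on the reciprocal sum is imposed.
\end{rems*}

In the instances used to prove Theorem \ref{thm1}, the only primes that occur to unbounded powers are $5$ and $7$. We end the introduction by showing that one such prime would not suffice.

\begin{thm}\label{thm3}
There is an algorithm that, given $N$, $R$, an integer $L\ge1$ and a prime $p\nmid L$, decides whether there exists an $(N,R)$-covering with moduli of the form $mp^a$, where $m\mid L$ and $a\ge0$.
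\end{thm}

\begin{proof}
At stage $a=0,1,\dots$, we choose the classes with moduli $mp^a$. After this stage, list for each class modulo $p^a$ the set of residues modulo $L$ that are still uncovered in it, omitting empty sets. The {\it state} consists of this unordered list and of $p^{a}\mod N$. It determines, in a computable way, the states that can be reached at the next stage.

The moduli of the later stages have reciprocal sum $\le L/p^a$, whereas each entry of the list accounts for an uncovered set of density $\ge1/(Lp^a)$. We may therefore discard all states whose list has more than $L^2$ entries. This leaves a finite directed graph, in which we check whether an empty list can be reached from one of the outcomes of stage $0$.
\end{proof}

\section{Outline of the proof of Theorems \ref{thm1} and \ref{thm2}}

Fix a Turing machine with a one-way infinite tape whose halting problem is undecidable. Writing its state on the scanned square turns it into a cellular automaton. We obtain a finite alphabet $\Sigma$, a border symbol $\#\notin\Sigma$ and a rule $\varphi:(\Sigma\cup\{\#\})\times\Sigma^2\to\Sigma$. The alphabet contains a blank, as well as a symbol $H$ that is produced when the machine stops. We arrange that $\varphi(i,j,k)=H$ whenever $H\in\{i,j,k\}$.

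An {\it input} is a sequence $\xi=(\xi_a)_{a\ge1}$ in $\Sigma$ consisting of a finite word followed by blanks. For $a\ge1$ and $b\ge0$, put $\xi(a,0)=\xi_a$, $\xi(0,b)=\#$ and
\[
\xi(a,b+1)=\varphi\big(\xi(a-1,b),\xi(a,b),\xi(a+1,b)\big).
\]
We say that $\xi$ {\it halts} if some $\xi(a,b)$ equals $H$, in which case $\xi(1,b)=\xi(2,b)=H$ for all large $b$. No algorithm decides whether an input halts.

It is convenient to allow repeated moduli at first.

\begin{dfn}
A {\it supply} is a multiset $\CM$ of integers $>1$ with finite reciprocal sum. Different copies of an integer count as different members. An {\it $\CM$-system} $\CA$ is obtained by choosing finitely many members of $\CM$ and one residue class modulo each of them. We write $\delta(\CA)$ for the density of the integers not covered by $\CA$, and $U(\CA)$ for the reciprocal sum of the unused members of $\CM$.

We say that $\CM$ {\it covers} if some $\CM$-system covers $\Z$, and that $\CM$ is {\it $\eps$-deficient} if $\delta(\CA)\ge\eps U(\CA)$ for every $\CM$-system $\CA$.
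\end{dfn}

The main part of the paper is the proof of the following result.

\begin{thm}\label{thm4}
There exist $L,s\in\N$ with $\gcd(L,70)=1$, and $\eps_0>0$, such that to every input $\xi$ we can attach an infinite supply $\CM$ with the following properties.
\begin{enumerate}
\item[(a)] Every member has the form $m5^a7^b$ with $m\mid L$, and some member divides $L$. The multiplicity of $m5^a7^b$ is at most $s$, and it depends only on $m$, $\min\{a,A\}$ and $\min\{b,1\}$ for some $A=A(\xi)$. The number $A$ and the multiplicities can be computed from $\xi$.
\item[(b)] If $\xi$ halts, then $\CM$ covers.
\item[(c)] If $\xi$ does not halt, then $\CM$ is $\eps_0$-deficient.
\end{enumerate}
\end{thm}

We remove the repetitions by the familiar use of powers of $2$. If $e(d)$ is the multiplicity of $d$ in $\CM$, consider the set
\[
M=\{2,4,\dots,2^s\}\cup\{2^{s-i}d:\ d\in\CM,\ 0\le i<e(d)\}.
\]

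\begin{claim}\label{claim}
If $\xi$ halts, then $M$ covers. Otherwise, $M$ is $\eps$-deficient with $\eps=2^{-s}\eps_0/(L+1)$.
\end{claim}

\begin{proof}
The members of $\CM$ are odd, so they correspond bijectively to the elements of $M$ that are not powers of $2$. The classes $2^{i-1}\mod{2^i}$ with $1\le i\le s$ cover everything but $0\mod{2^s}$. If $\CM$ covers, we cover this last class by intersecting each class of an $\CM$-system that covers $\Z$ with the corresponding class $0\mod{2^{s-i}}$.

Now suppose that $\xi$ does not halt, and let $\CA$ be an $M$-system. Its classes with moduli $2,\dots,2^s$ miss some class $c\mod{2^s}$. The classes of $\CA$ that meet $c\mod{2^s}$, reduced modulo the odd parts of their moduli, form an $\CM$-system $\CA_c$. Hence
\[
\delta(\CA)\ge2^{-s}\delta(\CA_c)\ge2^{-s}\eps_0U(\CA_c).
\]
If $\CA$ uses all of $2,\dots,2^s$, then $U(\CA)\le U(\CA_c)$. If not, there are at least two choices for $c$. Take $d\in\CM$ dividing $L$. A class modulo $2^sd$ meets at most one of these choices, so we can ensure that $U(\CA_c)\ge1/L$. Then $U(\CA)\le1+U(\CA_c)\le(L+1)U(\CA_c)$.
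\end{proof}

The last ingredient says that it is expensive to cover a set with moduli involving large new primes, however small or complicated the set may be. For a set of primes $\CP$, let $\langle\CP\rangle$ denote the set of positive integers all of whose prime factors lie in $\CP$.

\begin{thm}\label{thm5}
Let $\CP$ be a finite set of primes, and let $y$ be large enough in terms of $\CP$. Let $V\subseteq\Z$ be a periodic set of density $v$ whose period lies in $\langle\CP\rangle$. Suppose that $V$ is covered by finitely many classes with distinct moduli of the form $mn$, where $m\in\langle\CP\rangle$, $n>1$ and all prime factors of $n$ exceed $y$. Then the reciprocal sum of these moduli is at least $yv/4$.
\end{thm}

\begin{proof}[Deduction of Theorems \ref{thm1} and \ref{thm2}]
Let $\CP$ be the set of primes dividing $70L$. Fix any integer $y$ that exceeds $4/\eps$ and all primes of $\CP$, and for which Theorem \ref{thm5} holds. Given $\xi$, put
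\[
N=2^s5^AL\prod_{p\le y}p,\qquad R=\{n\mod N:\gcd(n,N)\in M\},\qquad \theta=\sum_{d\in M}\frac1d.
\]
By Theorem \ref{thm4}(a), the number $\theta$ is rational and all three objects are computable from $\xi$. Each prime $p\le y$ divides $N$ to a higher power than it divides $2^s5^AL$. Hence Theorem \ref{thm4}(a) also shows that a positive integer lies in a class of $R$ if and only if its largest $y$-smooth divisor belongs to $M$.

If $\xi$ halts, Claim \ref{claim} gives an $(N,R)$-covering with $y$-smooth moduli. Its reciprocal sum is $<\theta$, because $M$ is infinite.

Suppose that $\xi$ does not halt, and let $\CA$ be any $(N,R)$-covering. Its classes with $y$-smooth moduli form an $M$-system $\CA_0$, which misses a set $V$ of density $\ge\eps U(\CA_0)>0$. In particular, $\CA\ne\CA_0$. Theorem \ref{thm5} applies to $\CA\setminus\CA_0$, so the reciprocal sum of the moduli of $\CA$ is at least
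\[
\theta-U(\CA_0)+\frac{y\eps}{4}\,U(\CA_0)>\theta .
\]
An algorithm for either problem would thus decide whether $\xi$ halts.
\end{proof}

Theorem \ref{thm4} is proved in Section \ref{sec:sim}, and Theorem \ref{thm5} in Section \ref{sec:large}.

\subsection*{Notation}
The largest prime factor of $n$ is $P^+(n)$, and the number of its distinct prime factors is $\omega(n)$. Square brackets around a list of integers denote their least common multiple. Both $f\ll g$ and $f=O(g)$ mean that $|f|\le Cg$ for a constant $C$.

Let $\Omega=\Z_5\times\Z_7$ be the product of the rings of $5$-adic and $7$-adic integers, with coordinates $(x_5,x_7)$ and Haar probability measure $\mu$. A {\it cell of level $(a,b)$} is a residue class modulo $5^a7^b$ in $\Omega$. Its measure is
\[
w(a,b):=5^{-a}7^{-b}.
\]

\section{Computing with moduli of bounded multiplicity}\label{sec:sim}

Our supply has two parts. A finite part, the {\it frame}, covers everything except certain residue classes, which we call {\it sheets}. An infinite part, made up of {\it tokens}, must then cover the sheets. Each token is efficient only on a few prescribed sheets.

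Throughout this section, implied constants and the constants $C_1,C_2,C_3$ depend only on $\Sigma$. In particular, they do not depend on $\xi$ or on the primes chosen below.

\subsection{Tiles, sheets and tokens}
A {\it tile} is a triple $\tau=(i,j,k)\in(\Sigma\cup\{\#\})\times\Sigma^2$. It is a {\it border tile} if $i=\#$. Its sides have colours in $\Gamma=\Sigma\cup\Sigma^2\cup\{\#\}$: the top is $j$, the bottom is $\varphi(i,j,k)$, the right side is $(j,k)$, and the left side is $\#$ for a border tile and $(i,j)$ otherwise. Put $\tau_H=(\#,H,H)$ and
\[
\tau^*(a,b)=\big(\xi(a-1,b-1),\xi(a,b-1),\xi(a+1,b-1)\big)\qquad(a,b\ge1).
\]
We think of $a$ as increasing to the right and of $b$ as increasing downwards. Adjacent tiles of $\tau^*$ then have matching colours.

For now, sheets are just labels. They are of three kinds.
\begin{itemize}
\item For each $c\in\Gamma$ there is a {\it vertical wire} and a {\it horizontal wire} of colour $c$.
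\item For each tile $\tau$ and each wire $f$, of colour $c$ say, there are $n(\tau,f)$ {\it relays from $\tau$ to $f$}, where
\[
n(\tau,f)=\begin{cases}
7(1+1_{\mathrm{top}(\tau)=c})-(1+1_{\mathrm{bottom}(\tau)=c})&\text{if $f$ is vertical},\\
5(1+1_{\mathrm{left}(\tau)=c})-(1+1_{\mathrm{right}(\tau)=c})&\text{if $f$ is horizontal}.
\end{cases}
\]
These relays are called vertical or horizontal according to $f$.
\item There is one special sheet $z$.
\end{itemize}
The sheets other than $z$ are {\it ordinary}. We partition the sheets into {\it groups}. Each wire is a group by itself. The relays from $\tau$ form a group $G_\tau$, to which we add $z$ if $\tau=\tau_H$. Summing over $c$, we see that every $G_\tau$ contains exactly $6(|\Gamma|+1)$ vertical and $4(|\Gamma|+1)$ horizontal sheets.

Let $r\ge7$ exceed the number of sheets and be large enough in terms of $\Sigma$. Choose distinct primes $\sigma_1,\sigma_2,\kappa_1,\kappa_2$ and $\lambda_f$ (one for each sheet $f$), all greater than $r$. We call the $\kappa_i$ and the $\lambda_f$ {\it key primes}, and we write $K$ for their product. The {\it key} of a sheet $f$ is
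\[
k_f=\begin{cases}
\lambda_f\kappa_1&\text{if $f\in G_\tau$ for a border tile $\tau$},\\
\lambda_f\kappa_2&\text{if $f\in G_\tau$ for any other tile $\tau$},\\
\lambda_f\prod_{g\text{ a relay to }f}\lambda_g&\text{if $f$ is a wire}.
\end{cases}
\]
No key divides another.

Each token has a {\it level} $(a,b)$, a {\it base} $m$ and a list of {\it options}, which are sets of sheets. Its modulus is $m5^a7^b$ and its {\it weight} is $w(a,b)$. The tokens are as follows.
\begin{itemize}
\item There is one {\it tile token} at each level $(a,b)$ with $a,b\ge1$. If $a=1$, its base is $\sigma_1\kappa_1$ and its options are the groups $G_\tau$ with $\tau$ a border tile. If $a\ge2$, its base is $\sigma_1\kappa_2$ and its options are the other groups $G_\tau$.
\item Each relay $g$, leading to the wire $f$ say, has one {\it switch} at each level $(a,b)$ with $a,b\ge1$. Its base is $\sigma_1\sigma_2\lambda_g$ and its options are $\{g\}$ and $\{f\}$.
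\item Each sheet $f$ has {\it fixed tokens}, with base $\sigma_1\sigma_2k_f$ and the single option $\{f\}$. Their numbers are given by the following table, in which $a,b\ge1$.
\end{itemize}
\[
\begin{array}{l|ccc}
\text{sheet}&\text{level }(a,0)&\text{level }(0,b)&\text{level }(a,b)\\ \hline
\text{vertical wire of colour }c&3-1_{c=\xi_a}&0&0\\
\text{horizontal wire of colour }c&0&5-1_{c=\#}&0\\
\text{vertical relay}&3&0&5\\
\text{horizontal relay}&0&5&3\\
z&4\cdot1_{a=1}&0&6\cdot1_{a=1}
\end{array}
\]
The total weight of all tokens is $O(1)$, and that of the fixed tokens of $z$ is exactly $1$. All options of a given token contain the same number of vertical sheets, and the same number of horizontal sheets.

\subsection{The frame}
Let $\sigma$ be a prime, and let $\CD_1,\dots,\CD_k$ be finite non-empty supplies of integers coprime to $\sigma$, where $k<\sigma$. Choose distinct primes $\pi_i>\max\{7,2|\CD_i|\}$ that have not appeared before. We define $\CF(\sigma;\CD_1,\dots,\CD_k)$ to consist of $\sigma-k$ copies of $\sigma$ and, for each $i$, of $\pi_i-1$ copies of $\sigma\pi_i$ together with the numbers $\sigma\pi_id$ for $d\in\CD_i$.

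\begin{lem}\label{lem:lock}
Let $\CA$ be an $\CF(\sigma;\CD_1,\dots,\CD_k)$-system, and put $P=\sigma\pi_1\cdots\pi_k$. At least one of the following holds.
\begin{enumerate}
\item[(i)] Some class modulo $P$ meets no class of $\CA$.
\item[(ii)] There are classes $t_1,\dots,t_k$ modulo $P$, pairwise incongruent modulo $\sigma$, and $\CD_i$-systems $\CA_i$ such that $\CA$ and $\CA_i$ cover the same part of $t_i$. Moreover, if $\CA$ leaves a member of its supply unused, then so does some $\CA_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the set of classes modulo $\sigma$ that do not belong to $\CA$, so that $|I|\ge k$. Say that $x\in I$ {\it owns} $i$ if it contains more than $\pi_i/2$ of the classes with modulus $\sigma\pi_i$. Each $i$ has at most one owner. If $x$ does not own $i$, then it contains at most $\pi_i/2+|\CD_i|<\pi_i$ classes with modulus divisible by $\pi_i$, and a suitable residue modulo $\pi_i$ avoids them all. Thus (i) holds if some $x\in I$ owns nothing.

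Otherwise $|I|=k$, all copies of $\sigma$ are used, and we may write $I=\{x_1,\dots,x_k\}$, where $x_i$ owns only $i$. Choose $t_i\subseteq x_i$ by taking the residues modulo $\pi_j$ as above for $j\ne i$, and a residue modulo $\pi_i$ that avoids the classes with modulus $\sigma\pi_i$. Every class of $\CA$ meeting $t_i$ has modulus $\sigma\pi_id$ with $d\in\CD_i$, and reducing these classes modulo $d$ gives $\CA_i$.

If a member $\sigma\pi_id$ is unused in $\CA$, then $d$ is unused in $\CA_i$. If a copy of $\sigma\pi_i$ is unused, then there are two choices for the residue of $t_i$ modulo $\pi_i$, and a given member of $\CD_i$ is used in $\CA_i$ for at most one of them.
\end{proof}

For each sheet $f$, let $\CD_f$ consist of $k_f-1$ copies of $k_f$. For each group $G$, put $\CD_G=\CF(\sigma_2;(\CD_f)_{f\in G})$. The {\it frame} is
\[
\CF=\CF\big(\sigma_1;(\CD_G)_G\big).
\]
Let $L$ be the product of $\sigma_1\sigma_2K$ and of all the primes $\pi_i$ just introduced. Neither $\CF$ nor $L$ depends on $\xi$. We define $\CM$ to consist of $\CF$ and of the moduli of all tokens.

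\begin{lem}\label{lem:frame}
For every $\CF$-system, at least one of the following holds.
\begin{enumerate}
\item[(i)] Some class modulo $L/K$ is entirely uncovered.
\item[(ii)] For each sheet $f$ there is an entirely uncovered class $S_f$ modulo $k_fL/K$. These classes are pairwise incongruent modulo $\sigma_1\sigma_2$, and two of them are congruent modulo $\sigma_1$ exactly when the sheets are in the same group. Moreover, if a member of $\CF$ is unused, then there are two such families in which some $S_f$ has different residues modulo $k_f$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:lock} to the given system, and then to each resulting $\CD_G$-system. If its first alternative ever occurs, we obtain (i). Otherwise we obtain classes $t_G$ and $t_f$, and a $\CD_f$-system for each $f$. The latter misses a class modulo $k_f$, and it misses two if it leaves a member unused. We intersect such a class with $t_G\cap t_f$, where $f\in G$, and fix arbitrary residues modulo the remaining primes of $L/K$. This gives $S_f$.
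\end{proof}

\subsection{The covering attached to a computation}
The {\it standard assignment} gives each token one of its options, as follows. The tile token of level $(a,b)$ receives $G_{\tau^*(a,b)}$. The switch of a relay $g$ at this level is sent to the wire if $g\in G_{\tau^*(a,b)}$, and to $g$ otherwise. For an ordinary sheet $f$, let $N_f^*(a,b)$ be the number of tokens of level $(a,b)$ whose assigned option contains $f$. For $a,b\ge1$, define the cell
\[
C(a,b)=\{x_5\equiv5^{a-1}\mod{5^a},\ x_7\equiv7^{b-1}\mod{7^b}\}.
\]

\begin{lem}\label{lem:cells}
For each ordinary sheet $f$ there are disjoint cells, exactly $N_f^*(a,b)$ of each level $(a,b)$, that cover all points of $\Omega$ with $x_5\ne0$ and $x_7\ne0$. Those of level $(a,b)$ with $b\ge2$ lie in $\{7^{b-2}\mid x_7\}$. If $f$ is a relay, then every $C(a,b)$ is among them. Furthermore, for $a,b\ge1$,
\begin{equation}\label{eq:standard}
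\begin{split}
\sum_{j\ge0}N_f^*(a,j)w(a,j)&=4\cdot5^{-a}\quad\text{if $f$ is vertical},\\
\sum_{i\ge0}N_f^*(i,b)w(i,b)&=6\cdot7^{-b}\quad\text{if $f$ is horizontal}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be vertical. Put $u(a,b)=1$ if $f$ is a relay, and $u(a,b)=1+1_{\xi(a,b)=c}$ if $f$ is the wire of colour $c$. Then $N_f^*(0,b)=0$ for all $b$, and
\[
N_f^*(a,0)=4-u(a,0),\qquad N_f^*(a,b)=7u(a,b-1)-u(a,b)\qquad(a,b\ge1).
\]
Fix $a\ge1$. The strip $\{5^{a-1}\,\|\,x_5\}$ consists of four cells of level $(a,0)$. We hold back $u(a,0)$ of them, including $\{x_5\equiv5^{a-1}\mod{5^a}\}$, and we use the others. At step $b\ge1$, we split the cells held at step $b-1$ into $7u(a,b-1)$ cells of level $(a,b)$. We hold back those with
\[
x_5\equiv5^{a-1}\mod{5^a},\qquad x_7\equiv j7^{b-1}\mod{7^b},\qquad 0\le j<u(a,b),
\]
and we use the others. A point that is held forever has $x_7=0$, and all the assertions follow.

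For horizontal $f$, we interchange the roles of $(5,a)$ and $(7,b)$. For the wire of colour $c$, we now take $u(a,b)=2$ if the left side of $\tau^*(a+1,b)$ has colour $c$, and $u(a,b)=1$ otherwise. The cells of level $(a,b)$ then lie in the strip $\{7^{b-1}\,\|\,x_7\}$.
\end{proof}

\begin{lem}\label{lem:halt}
If $\xi$ halts, then $\CM$ covers.
\end{lem}

\begin{proof}
Given $\CD_i$-systems, we place $\CF(\sigma;\CD_1,\dots,\CD_k)$ as follows. We cover all classes modulo $\sigma$ except $1,\dots,k$. Inside $i\mod\sigma$ we cover the non-multiples of $\pi_i$, and on the multiples of $\pi_i$ we use the given $\CD_i$-system. Starting with the non-zero classes modulo $k_f$ and doing this twice, we obtain an $\CF$-system whose uncovered set lies in the union of the classes
\[
S_f^\circ=\{n\equiv s_1(f)\mod{\sigma_1},\ n\equiv s_2(f)\mod{\sigma_2},\ n\equiv0\mod{k_f}\}.
\]
Here $s_1(f)$ and $s_2(f)$ are certain residues, and $s_1(f)$ depends only on the group of $f$.

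We work in the compact space $(\Z/L\Z)\times\Omega$, in which residue classes are open. It is enough to cover this space using infinitely many tokens, as we may then pass to a finite subcover. Given a token, one of its options and a cell $C$ of its level, we can choose its class to contain $S_f^\circ\times C$ for every $f$ in the option.

Use the standard assignment. Place the tile token of level $(a,b)$ on $C(a,b)$, and place the other tokens assigned to ordinary sheets on the remaining cells of Lemma \ref{lem:cells}. Place the fixed tokens of $z$ on the four cells with $x_5\not\equiv1\mod5$ and on the cells
\[
\{x_5\equiv1\mod5,\ x_7\equiv j7^{b-1}\mod{7^b}\}\qquad(1\le j\le6,\ b\ge1).
\]
All points with $x_5\ne0$ and $x_7\ne0$ are now covered.

Since $\xi$ halts, $\tau^*(1,b)=\tau_H$ for all large $b$. For these $b$, the tile token already covers $S_z^\circ\times C(1,b)$, so one fixed token of $z$ of level $(1,b)$ is redundant. Its modulus divides $5L\cdot7^b$. Take $5L$ of these tokens, one for each residue modulo $5L$, and move each so that it covers the multiples of $7^b$ with that residue. This covers $\{7^B\mid x_7\}$, where $B$ is the largest $b$ used.

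The tile tokens of level $(a,B+2)$ are now redundant for all $a\ge2$. Their moduli divide $7^{B+2}L\cdot5^a$, so in the same way $7^{B+2}L$ of them cover $\{x_5=0\}$. The whole space is then covered.
\end{proof}

\subsection{Bounding the waste}\label{sec:waste}
Assume now that $\xi$ does not halt. Let $\CA$ be an $\CM$-system, and suppose that $(S_f)$ is a family as in Lemma \ref{lem:frame}(ii) for the frame classes of $\CA$. Let $\rho$ be the sum, over all sheets $f$, of the relative density in $S_f$ of the set not covered by $\CA$. The classes $S_f$ are disjoint, so
\begin{equation}\label{eq:rho}
\rho\le L\,\delta(\CA).
\end{equation}

Call a token {\it good} if it is used in $\CA$ and has an option such that its class is congruent to $S_f$ modulo its base for every $f$ in this option. For tile tokens we require this only for ordinary $f$. The option is then unique, and we assign it to the token. All other tokens, including the unused ones, are {\it bad}. Let $Y$ be the total weight of the bad fixed tokens of $z$, and let $X$ be the total weight of all other bad tokens.

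\begin{prop}\label{prop:waste}
If $r$ is large enough in terms of $\Sigma$, then $X+Y\ll\rho$.
\end{prop}

We shall bound everything in terms of
\[
E:=\rho+Y/r .
\]
For an ordinary sheet $f$, let $N_f(a,b)$ be the number of good tokens of level $(a,b)$ whose option contains $f$. Reducing their classes modulo $5^a7^b$ gives the {\it cells of $f$}. Let $v_f$ be the measure of the part of $\Omega$ that these cells miss, and let
\[
W_f=\sum_{a,b}N_f(a,b)w(a,b)-(1-v_f).
\]
Thus $W_f$ is at least the measure of the set of points lying in two or more cells of $f$.

\begin{lem}\label{lem:balance}
We have $X\ll E$, and $v_f+W_f\ll E$ for every ordinary sheet $f$.
\end{lem}

\begin{proof}
For a token $t$, let $w_t$ be its weight, and let $\nu_t$ be the number of ordinary sheets in each of its options. Let $c_t$ be the sum, over ordinary $f$, of the relative density of its class in $S_f$, with $c_t=0$ if $t$ is unused. A good token meets $S_f$ only if $f$ lies in its option. We claim that a bad token satisfies $c_t\le w_t/r$ if it is a fixed token of $z$, and $c_t\le(\nu_t-1/2)w_t$ otherwise.

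A switch or a fixed token meets at most one class $S_f$. If it is bad and meets $S_f$, then $\{f\}$ is not one of its options. Its base then has a key prime not dividing $k_f$, so $c_t\le w_t/r$. A tile token meets the sheets of at most one group. If it is bad and this group is one of its options, then it misses an ordinary sheet of the group, so $c_t\le(\nu_t-1)w_t$. If the group is not an option, then the key prime in its base divides no key of the group, so $c_t\le\nu_tw_t/r$. This proves the claim.

The part of $S_f$ missed by the good tokens has relative density $v_f$. Summing over ordinary $f$, we get
\[
\sum_fv_f\le\rho+\sum_{t\text{ bad}}c_t\le E-\frac X2+\sum_{t\text{ bad}}\nu_tw_t .
\]
By Lemma \ref{lem:cells}, the sum of $\nu_tw_t$ over all tokens equals the number of ordinary sheets. Hence
\[
0\le\sum_fW_f=\sum_fv_f-\sum_{t\text{ bad}}\nu_tw_t\le E-\frac X2 .
\]
This gives $X\le2E$ and $W_f\le E$, and then $v_f\ll E+X\ll E$.
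\end{proof}

The next lemma is the key point. It shows that, up to an error $O(E)$, weight cannot be moved between the columns of a vertical sheet or between the rows of a horizontal one.

\begin{lem}\label{lem:columns}
Uniformly for $a,b\ge1$, we have
\begin{equation}\label{eq:columns}
\begin{split}
\sum_{j\ge0}N_f(a,j)w(a,j)&=4\cdot5^{-a}+O(E)\quad\text{if $f$ is vertical},\\
\sum_{i\ge0}N_f(i,b)w(i,b)&=6\cdot7^{-b}+O(E)\quad\text{if $f$ is horizontal}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We treat vertical sheets, the other case being symmetric. Put
\[
T_f(a)=\sum_{i\ge a}\sum_{j\ge0}N_f(i,j)w(i,j).
\]
We first show that $T_f(a)\ge5^{1-a}-O(E)$. The sheet $f$ has a fixed token of level $(a,0)$. If this token is bad, then $5^{-a}\le X\ll E$ and there is nothing to prove. If it is good, let $C$ be its cell, and let $D\subseteq\Omega$ be the set missed by the cells of $f$ of levels $(i,j)$ with $i<a$. Each point of $C\setminus D$ lies in two cells of $f$, so $\mu(C\cap D)\ge5^{-a}-W_f$. The translation $x_5\mapsto x_5+5^{a-1}$ preserves $D$ and moves $C$ through five disjoint cells. Therefore $\mu(D)\ge5^{1-a}-5W_f$, and
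\[
T_f(a)\ge\mu(D)-v_f\ge5^{1-a}-O(E).
\]

On the other hand, all options of a token contain equally many vertical sheets. Comparing with the standard assignment and using \eqref{eq:standard}, we find that
\[
\sum_{f\text{ vertical}}\big(T_f(a)-5^{1-a}\big)\le0 .
\]
Thus $T_f(a)=5^{1-a}+O(E)$ for each vertical $f$, and we conclude by subtracting $T_f(a+1)$.
\end{proof}

Now assign an arbitrary option to each bad token, and include these tokens in the counts $N_f(a,b)$. Since $X\ll E$, the estimates \eqref{eq:columns} remain valid. For $a,b\ge1$, let $\tau(a,b)$ be the tile whose group is assigned to the tile token of level $(a,b)$. It is a border tile exactly when $a=1$.

\begin{lem}\label{lem:match}
There is a constant $C_2$ such that the following hold whenever $a\ge1$, $b\ge0$ and $w(a,b)>C_2E$. If $b=0$, then the top of $\tau(a,1)$ is $\xi_a$. If $b\ge1$, then the bottom of $\tau(a,b)$ matches the top of $\tau(a,b+1)$, and the right side of $\tau(a,b)$ matches the left side of $\tau(a+1,b)$.
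\end{lem}

\begin{proof}
We use the following fact, which is seen by considering the first non-zero digit. If $\beta\ge5$ and $e_j\in\{-1,0,1\}$, then
\begin{equation}\label{eq:digits}
\Big|\sum_{j\ge0}e_j\beta^{-j}\Big|\le\eta\quad\Longrightarrow\quad e_j=0\ \text{ whenever }\ \beta^{-j}>2\eta .
\end{equation}

Let $g$ be a relay. The difference $N_g(a,b)-N_g^*(a,b)$ vanishes if $ab=0$. Otherwise it equals
\[
1_{g\in G_{\tau(a,b)}}-1_{\text{the switch of $g$ of level $(a,b)$ is sent to the wire}} .
\]
By \eqref{eq:standard}, \eqref{eq:columns} and \eqref{eq:digits}, it vanishes whenever $w(a,b)>C_1E$, for a suitable $C_1$. Consequently, every wire $f$ satisfies $N_f(a,b)=n(\tau(a,b),f)$ whenever $a,b\ge1$ and $w(a,b)>C_1E$. In any one row or column, the levels with $w(a,b)\le C_1E$ have total weight $O(E)$. We may thus replace $N_f(a,b)$ by $n(\tau(a,b),f)$ in \eqref{eq:columns} for all $a,b\ge1$.

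Let $f$ be the vertical wire of colour $c$, and fix $a\ge1$. For $b\ge1$, let $i_b$ and $j_b$ be the indicators that the top and the bottom of $\tau(a,b)$, respectively, have colour $c$. Put $j_0=1_{\xi_a=c}$. We have shown that
\[
3-j_0+\sum_{b\ge1}(6+7i_b-j_b)7^{-b}=4+O(5^aE),
\]
which simplifies to
\[
\sum_{b\ge0}(i_{b+1}-j_b)7^{-b}\ll5^aE .
\]
By \eqref{eq:digits}, we have $i_{b+1}=j_b$ whenever $w(a,b)>C_2E$, for a suitable $C_2$. As $c$ is arbitrary, this proves the assertions about tops and bottoms. The horizontal wires give the remaining assertion in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:waste}]
Suppose that $B\ge1$ and $7^{-B-1}>C_2E$. Then Lemma \ref{lem:match} applies whenever $a+b\le B+1$. We show by induction on $b\ge1$ that, in this range, the middle entry of $\tau(a,b)$ is $\xi(a,b-1)$. For $b=1$ this is part of the lemma. If it holds for $b$, and if $a+b\le B$, then the horizontal matching conditions force $\tau(a,b)=\tau^*(a,b)$. Hence the top of $\tau(a,b+1)$ is $\xi(a,b)$, as required.

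Since $\xi$ does not halt, it follows that $\tau(1,B)\ne\tau_H$. Only tile tokens with $a=1$ have the option $G_{\tau_H}$. Those assigned to it therefore have total weight $O(E)$.

Now consider $S_z$. The only tokens that can meet it are the good fixed tokens of $z$, the good tile tokens assigned to $G_{\tau_H}$, and the bad tokens counted by $X$. Each has relative density at most its weight. Hence
\[
1\le\rho+(1-Y)+O(E)+X,
\]
so that $Y\le C_3E=C_3(\rho+Y/r)$ for a suitable $C_3$. If $r\ge2C_3$, we deduce that $Y\ll\rho$, and then $X\ll E\ll\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
Part (a) is clear from the construction, with any $A\ge2$ such that $\xi_a$ is blank for all $a\ge A$. Part (b) is Lemma \ref{lem:halt}. For part (c), let $\CA$ be an $\CM$-system, and apply Lemma \ref{lem:frame} to its frame classes. We always have $U(\CA)\ll|\CF|$.

In case (i), the frame misses a class modulo $L/K$. Every base contains a key prime, so the tokens cover a part of this class of relative density $O(1/r)$. For large $r$ we get $\delta(\CA)\ge1/(2L)$.

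In case (ii), suppose first that a member of $\CF$ is unused. There are then two families in which some $S_f$ has different residues modulo $k_f$. The sheet $f$ has a fixed token of level $(1,0)$ or $(0,1)$, and this token is bad for at least one of the two families. For that family $X+Y\ge1/7$, so $\delta(\CA)\gg1/L$ by Proposition \ref{prop:waste} and \eqref{eq:rho}.

Finally, if all of $\CF$ is used, then $U(\CA)\le X+Y\ll L\,\delta(\CA)$. In every case $\delta(\CA)\gg U(\CA)/(L|\CF|)$, which proves part (c). \qed

\section{Moduli with a large prime factor}\label{sec:large}

In this section $h=|\CP|$, and implied constants depend only on $h$. We keep the notation of Theorem \ref{thm5} and assume, as we may, that $v>0$. Write each given class as $A=B_A\cap B_A'$, where $B_A$ has modulus $m_A\in\langle\CP\rangle$ and $B_A'$ has modulus $n_A$. By the Chinese Remainder Theorem, for each $x\in V$ the classes $B_A'$ with $x\in B_A$ cover $\Z$. Their moduli are large, but they may be repeated.

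Call $A$ {\it dense} if $B_A\cap V$ has density $\ge1/(m_An_A)$, and {\it sparse} otherwise. For $x\in\Z$, let $s_n(x)$ be the number of dense $A$ with $n_A=n$ and $x\in B_A$. We write $\E_\Z$ and $\E_V$ for the mean value of a periodic function over $\Z$ and over $V$.

\subsection{Bounding the multiplicities}

\begin{lem}\label{lem:mult}
For $n\ge3$, we have $\E_V[s_n^2]\ll(\log n)^{2h}$.
\end{lem}

\begin{proof}
The numbers $m_A$, for dense $A$ with $n_A=n$, are distinct. Let $D$ be the set of these numbers, and put $\Lambda=\sum_{m\in D}1/m$. For an integer $k\ge2$, let
\[
Z=\sum_{\ell\in\langle\CP\rangle}\ell^{-1/k}\le(1-2^{-1/k})^{-h}\le(2k)^h .
\]
Expanding the $k$-th power and then applying H\"older's inequality, we obtain
\begin{align*}
\E_\Z[s_n^k]\le\sum_{m_1,\dots,m_k\in D}\frac1{[m_1,\dots,m_k]}
&\le\sum_{\ell\in\langle\CP\rangle}\Big(\sum_{m\in D,\ m\mid\ell}m^{-1/k}(\ell/m)^{-1/k}\Big)^k\\
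&\le Z^{k-1}\sum_{\ell\in\langle\CP\rangle}\ \sum_{m\in D,\ m\mid\ell}\frac{(\ell/m)^{-1/k}}m
\le(2k)^{hk}\Lambda .
\end{align*}
The definition of a dense class, the Cauchy--Schwarz inequality and the case $k=2$ give
\[
\Lambda/n\le\E_\Z[1_Vs_n]\le(16^hv\Lambda)^{1/2},
\]
whence $\Lambda\le16^hn^2v$. Therefore $\E_V[s_n^k]\le(2k)^{hk}16^hn^2$. We conclude by taking $k=\lceil\log n\rceil$ and using $\E_V[s_n^2]\le\E_V[s_n^k]^{2/k}$.
\end{proof}

\subsection{The distortion method}
We use the measures of \cite{BBMST} with all distortion parameters equal to $1/2$, and we allow for repeated moduli as in \cite[Section 3]{KKL}. The argument is short, so we include it.

\begin{lem}\label{lem:distortion}
For each $x\in V$, we have
\[
1\le\sum_{A\text{ sparse}}1_{x\in B_A}\frac{2^{\omega(n_A)}}{n_A}
+\sum_{p>y}\ \sum_{j_1,j_2\ge1}\ \sum_{g_1,g_2}
\frac{s_{g_1p^{j_1}}(x)\,s_{g_2p^{j_2}}(x)\,2^{\omega([g_1,g_2])}}{p^{j_1+j_2}\,[g_1,g_2]},
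\]
where $g_1,g_2$ run over the positive integers whose prime factors lie in $(y,p)$.
\end{lem}

\begin{proof}
Let $Q$ be the least common multiple of the $n_A$. We choose a random residue modulo $Q$ one prime power $p^\nu\,\|\,Q$ at a time, in increasing order of $p$. Given the earlier choices, let $\alpha_p$ be the proportion of residues modulo $p^\nu$ that would place us in some $B_A'$ with $A$ dense, $x\in B_A$ and $P^+(n_A)=p$. We make the next choice from a distribution that is at most twice the uniform one and gives these residues total probability $\max\{0,2\alpha_p-1\}\le\alpha_p^2$.

The resulting measure $\P$ satisfies $\P(a+g\Z)\le2^{\omega(g)}/g$ for all $g\mid Q$. This bounds the contribution of the sparse classes by the first sum. The union of the dense classes has probability at most $\sum_p\E[\alpha_p^2]$. A dense class $A$ with $x\in B_A$ and $n_A=gp^j$, where $g$ has only prime factors $<p$, contributes at most $p^{-j}$ to $\alpha_p$. It does so only if the earlier choices agree with $B_A'$ modulo $g$. Expanding the square gives the second sum. Since the classes $B_A'$ with $x\in B_A$ cover $\Z$, the lemma follows.
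\end{proof}

\subsection{Proof of Theorem \ref{thm5}}
We average Lemma \ref{lem:distortion} over $x\in V$. Let $\Theta=\sum_A1/(m_An_A)$. For sparse $A$ we have $\E_V[1_{B_A}]\le1/(vm_An_A)$, and also $2^{\omega(n_A)}/n_A\le2/y$. The first sum thus has mean at most $2\Theta/(yv)$.

In the second sum, we apply the Cauchy--Schwarz inequality, Lemma \ref{lem:mult} and the bound $(\log n)^h\le h!\,(\log p)^hn^{1/\log p}$. There are $2\nu+1$ pairs of powers of a prime $q$ with least common multiple $q^\nu$, and $q^{1/\log p}\le e$ for $q\le p$. For $y\ge15$, the prime $p$ therefore contributes
\[
\ll(\log p)^{2h}\bigg(\sum_{j\ge1}\frac{e^j}{p^j}\bigg)^2\prod_{y<q<p}\bigg(1+\sum_{\nu\ge1}\frac{2(2\nu+1)e^{2\nu}}{q^\nu}\bigg)\ll\frac{(\log p)^{O(1)}}{p^2},
\]
by Mertens' estimate. The sum of this over $p>y$ is at most $1/2$ once $y$ is large enough in terms of $h$. Hence $2\Theta/(yv)\ge1/2$, which is the desired inequality. \qed

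\begin{thebibliography}{99}

\bibitem{BBMST2} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, {\it The Erd\H os--Selfridge problem with square-free moduli}. Algebra Number Theory 15 (2021), 609--626.

\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, {\it On the Erd\H os covering problem: the density of the uncovered set}. Invent. Math. 228 (2022), 377--414.

\bibitem{Berger} R. Berger, {\it The undecidability of the domino problem}. Mem. Amer. Math. Soc. 66 (1966).

\bibitem{Conway} J. H. Conway, {\it Unpredictable iterations}. Proceedings of the 1972 Number Theory Conference, Univ. Colorado, Boulder, 1972, 49--52.

\bibitem{DLLY} X. Dai, H. Li, J. Li and S. Yi, {\it On the moduli of distinct covering systems}. Preprint, arXiv:2611.15110.

\bibitem{Erdos} P. Erd\H os, {\it On integers of the form $2^k+p$ and some related problems}. Summa Brasil. Math. 2 (1950), 113--123.

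\bibitem{FFKPY} M. Filaseta, K. Ford, S. Konyagin, C. Pomerance and G. Yu, {\it Sieving by large integers and covering systems of congruences}. J. Amer. Math. Soc. 20 (2007), 495--517.

\bibitem{FK} M. Filaseta and A. Kalogirou, {\it Covering systems with the sum of the reciprocals of the moduli close to $1$}. arXiv:2407.15280.

\bibitem{GT} R. Greenfeld and T. Tao, {\it Undecidability of translational monotilings}. arXiv:2309.09504.

\bibitem{Hough} B. Hough, {\it Solution of the minimum modulus problem for covering systems}. Ann. of Math. (2) 181 (2015), 361--382.

\bibitem{HN} R. D. Hough and P. P. Nielsen, {\it Covering systems with restricted divisibility}. Duke Math. J. 168 (2019), 3261--3295.

\bibitem{KKL} J. Klein, D. Koukoulopoulos and S. Lemieux, {\it On the $j$-th smallest modulus of a covering system with distinct moduli}. Int. J. Number Theory 20 (2024), 471--479.

\bibitem{Nielsen} P. P. Nielsen, {\it A covering system whose smallest modulus is $40$}. J. Number Theory 129 (2009), 640--666.

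\bibitem{SM} L. J. Stockmeyer and A. R. Meyer, {\it Word problems requiring exponential time}. Proceedings of the Fifth Annual ACM Symposium on Theory of Computing, 1973, 1--9.

\bibitem{Wang} H. Wang, {\it Dominoes and the AEA case of the decision problem}. Proc. Sympos. Math. Theory of Automata (New York, 1962), Polytechnic Press, Brooklyn, 1963, 23--55.

\end{thebibliography}

\end{document}
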